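\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\CK{\mathcal{K}}
\newcommand{\simplex}[1]{\mathcal{S}^{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of stability near the simplex]{A Short Proof of the Tight Stability Estimate for the Minkowski Asymmetry Near the Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brandenberg, Gonz\'alez Merino, and Grundbacher proved that an $n$-dimensional convex body with Minkowski asymmetry at least $n-\varepsilon$, where $\varepsilon \in (0,1)$, lies within Banach--Mazur distance
\[
    1 + \varepsilon + \frac{\varepsilon^2}{2(1-\varepsilon)}
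\]
of the simplex, and that the linear term cannot be improved. We give short, self-contained proofs of both statements. The upper bound follows by summing two linear inequalities for the ranges of the barycentric coordinates of an inscribed simplex. The tightness follows by computing the trace of an affine map that sends a truncated simplex into itself.
\end{abstract}

\maketitle

\section{Introduction}

When the extremal bodies of a geometric inequality are known, one may ask whether every almost extremal body is close to one of them. For inequalities in which simplices are extremal, such stability results include those of B\"or\"oczky \cite{Boroczky} for the Rogers--Shephard inequality and of Schneider \cite{Schneider} for the inequalities of Bohnenblust and Leichtweiss.

Both works rely on the \emph{Minkowski asymmetry} $s(K)$, the least $\rho \geq 0$ for which $\rho K$ contains a translate of $-K$. Here $K$ belongs to the family $\CK^n$ of \emph{convex bodies} in $\R^n$, that is, compact convex sets with non-empty interior. One has $s(K) \leq n$, and equality characterizes the $n$-simplex $\simplex{n}$ (see \cite{Grunbaum}). The stability of this inequality in the Banach--Mazur distance $d_{BM}$ was studied in \cite{Boroczky,Guo,Schneider}. In particular, Schneider showed that $s(K) \geq n - \varepsilon$ with $\varepsilon \in [0,\frac{1}{n})$ implies
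\[
    d_{BM}(K,\simplex{n}) \leq 1 + \frac{(n+1)\varepsilon}{1-n\varepsilon}.
\]
Two recent papers removed the dependence on the dimension. Bakaev and Yehudayoff \cite[Theorem~5]{BY} obtained the bound $\frac{1}{1-\varepsilon}$ for all $\varepsilon \in [0,1)$. Brandenberg, Gonz\'alez Merino, and Grundbacher \cite[Theorem~1.1]{BGG} proved the following stronger theorem, which they applied to the distance to the Euclidean ball, to Rogers--Shephard-type inequalities, and to the diameter of the Banach--Mazur compactum. Our purpose is to give it a simpler proof.

\begin{theorem}[\cite{BGG}]\label{thm:main}
If $\varepsilon \in (0,1)$ and $K \in \CK^n$ satisfies $s(K) \geq n-\varepsilon$, then
\[
    d_{BM}(K,\simplex{n}) \leq 1 + \varepsilon + \frac{\varepsilon^2}{2(1-\varepsilon)}.
\]
Moreover, whenever $n \geq 2$ and $\varepsilon \in [0,1]$, some $K \in \CK^n$ has $s(K) = n-\varepsilon$ and $d_{BM}(K,\simplex{n}) = 1+\varepsilon$.
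\end{theorem}

The proof of the upper bound in \cite{BGG} starts from structural results of Klee \cite{Klee} and B\"or\"oczky \cite{Boroczky}, which provide a simplex spanned by contact points of $K$ and a translate of $-s(K)K$. A sequence of six lemmas then encloses $K$ in an explicit polytope spanned by $(n+1)^2$ points, whose support function is estimated afterwards. The weaker bound in \cite{BY} uses a circumscribed simplex and a Kadets-type theorem of Akopyan and Karasev.

We take the inscribed simplex from contact points, as in \cite{BGG}, and we also keep the supporting hyperplanes at these points, which underlie \cite{BY}. The new step is to write the equations of the hyperplanes in the barycentric coordinates of the simplex. Their coefficients form a stochastic matrix whose off-diagonal entries add up to $n-s(K)$, and the estimate can be read off from this matrix. Neither the enclosing polytope nor the structural results are needed.

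For the tightness, \cite{BGG} uses iterated cones over trapezoids. This requires a formula for the distance between a trapezoid and the triangle, quoted there from a working manuscript, together with theorems on the asymmetry of cones \cite{GuoKaijser} and on their distance to the simplex \cite{GK}. We use a truncated simplex instead and treat all dimensions at once by a trace inequality.

Section~\ref{sec:stability} contains the proof of the upper bound and Section~\ref{sec:tightness} that of the tightness. The only outside facts used are the separation theorem, Carath\'eodory's theorem, and $s(\simplex{n}) = n$.

It remains to fix the notation. We write $[m] := \{1,\dots,m\}$, denote the standard unit vectors by $e^1, e^2, \dots$, and use $\conv$ for the \emph{convex hull} and $\tr$ for the \emph{trace}. Unless stated otherwise, the indices $i$ and $j$ run over $[n+1]$. The \emph{barycentric coordinates} of an $n$-simplex $T = \conv(\{v^1,\dots,v^{n+1}\})$ are the affine functions $b_i \colon \R^n \to \R$ with $b_i(v^i) = 1$ and $b_i(v^j) = 0$ for $j \neq i$. They satisfy $\sum_i b_i = 1$ and $\sum_i b_i(x) v^i = x$, so that $f = \sum_i f(v^i) b_i$ for every affine function $f$. Finally, for $K \in \CK^n$,
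\begin{align*}
    s(K) & = \inf \{ \rho \geq 0 : K \subset (1+\rho)c - \rho K,\ c \in \R^n \}, \\
    d_{BM}(K,\simplex{n}) & = \inf \{ \rho > 0 : T \subset K \subset z + \rho T,\ T \text{ an $n$-simplex},\ z \in \R^n \}.
\end{align*}

\section{Stability for the Minkowski Asymmetry}\label{sec:stability}

We begin with a dual description of the Minkowski asymmetry, which is known. Matsumoto and Kimura \cite{MK} identified $s(K)+1$ with the storable information of the state space $K$, and \cite[Theorem~2]{BY} gives a geometric version. We include the usual argument by separation and Carath\'eodory's theorem, which is also the one used in \cite{BY}.

\begin{proposition}\label{prop:dual}
For every $K \in \CK^n$, there are affine functions $f_1,\dots,f_{n+1}$ on $\R^n$ that are non-negative on $K$ and satisfy
\[
    \sum_i f_i = 1
    \quad \text{and} \quad
    \sum_i \max_K f_i = s(K)+1.
\]
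\end{proposition}
\begin{proof}
Let $\Phi$ be the compact set of affine functions $\varphi$ with $\varphi(K) = [0,1]$. Up to a positive factor and an additive constant, every non-constant affine function belongs to $\Phi$. The maximum of $\varphi \in \Phi$ on $(1+\rho)c - \rho K$ is $(1+\rho)\varphi(c)$, so
\[
    K \subset (1+\rho)c - \rho K
    \quad \iff \quad
    g(c) := \min_{\varphi \in \Phi} \varphi(c) \geq \frac{1}{1+\rho}.
\]
The function $g$ is continuous, negative outside $K$, and positive in the interior of $K$. It thus attains its maximum $\theta$ at some $c \in K$, and the equivalence shows $\theta = \frac{1}{s(K)+1}$.

Let $\Phi_0 := \{ \varphi \in \Phi : \varphi(c) = \theta \}$. We claim that $0$ lies in the convex hull of the compact set $\{ \nabla \varphi : \varphi \in \Phi_0 \}$. Otherwise, some $y \in \R^n$ satisfies $y^T \nabla \varphi > 0$ for all $\varphi \in \Phi_0$. Since $\varphi(c) \geq \theta$ for all $\varphi \in \Phi$, the relatively open sets $\{ \varphi \in \Phi : \varphi(c + y/k) > \theta \}$, $k = 1,2,\dots$, increase and cover $\Phi$. By compactness, one of them equals $\Phi$. This gives $g(c+y/k) > \theta$, a contradiction.

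Carath\'eodory's theorem now yields $\varphi_1,\dots,\varphi_{n+1} \in \Phi_0$ and $\mu_1,\dots,\mu_{n+1} \geq 0$ with $\sum_i \mu_i = 1$ such that $\sum_i \mu_i \varphi_i$ is constant. Evaluation at $c$ shows that the constant is $\theta$, so we may take $f_i := \mu_i \varphi_i / \theta$.
\end{proof}

Next, we recall how the homothets of a simplex look in barycentric coordinates (cf.~\cite[Lemma~2.3]{BGG} and \cite[Lemma~12]{BY}).

\begin{lemma}\label{lem:homothets}
Let $T$ be an $n$-simplex with barycentric coordinates $b_i$, and let $\rho > 0$. The translates of $\rho T$ are exactly the sets
\[
    \{ x \in \R^n : b_i(x) \geq -t_i \text{ for all } i \},
    \quad \text{where } t_1, \dots, t_{n+1} \in \R \text{ and } 1 + \sum_i t_i = \rho.
\]
\end{lemma}
\begin{proof}
Let $v^i$ be the vertices of $T$. As $x = \sum_i (b_i(x)+t_i) v^i - \sum_i t_i v^i$, the displayed set is $\rho T - \sum_i t_i v^i$. By the affine independence of the $v^i$, every vector can be written as $-\sum_i t_i v^i$ with $\sum_i t_i = \rho - 1$.
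\end{proof}

Our simplex is spanned by maximizers of the $f_i$. By the lemma, we have to bound how far its barycentric coordinates drop below $0$ on $K$. We estimate this together with how far they rise above $1$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The claimed bound increases with $\varepsilon$, so we may assume $\varepsilon = n - s(K) \in [0,1)$. Take the $f_i$ from Proposition~\ref{prop:dual}, and let $v^i$ maximize $f_i$ over $K$. Put $a_{ij} := f_i(v^j) \geq 0$ for $i \neq j$, and denote the column and row sums of these numbers by
\[
    \lambda_j := \sum_{i \neq j} a_{ij} = 1 - f_j(v^j)
    \quad \text{and} \quad
    r_i := \sum_{j \neq i} a_{ij}.
\]
Then $\sum_i r_i = \sum_j \lambda_j = (n+1) - (s(K)+1) = \varepsilon$. From $a_{ij} \leq \lambda_j$ we get $\lambda_i + r_i \leq \varepsilon$, and hence
\begin{equation}\label{eq:products}
    \sum_i \lambda_i r_i
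    \leq \frac{1}{4} \sum_i (\lambda_i + r_i)^2
    \leq \frac{\varepsilon}{4} \sum_i (\lambda_i + r_i)
    = \frac{\varepsilon^2}{2}.
\end{equation}
We also get $1 - \lambda_i > r_i$, so the matrix $(f_i(v^j))_{i,j}$ is strictly diagonally dominant and thus invertible. An affine dependence among the $v^j$ would lie in its kernel. Therefore, $T := \conv(\{v^1,\dots,v^{n+1}\}) \subset K$ is an $n$-simplex.

Let $b_i$ be the barycentric coordinates of $T$. Since $T \subset K$, we have $b_i(K) = [-t_i, 1+u_i]$ for some $t_i, u_i \geq 0$. On $K$,
\[
    0 \leq f_i = (1-\lambda_i) b_i + \sum_{j \neq i} a_{ij} b_j \leq 1 - \lambda_i.
\]
Evaluate the left inequality at a point of $K$ where $b_i = -t_i$, using $b_j \leq 1+u_j$. Evaluate the right one at a point of $K$ where $b_i = 1+u_i$, using $b_j \geq -t_j$. This gives
\begin{align}
    t_i & \leq r_i + \lambda_i t_i + \sum_{j \neq i} a_{ij} u_j, \label{eq:t} \\
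    u_i & \leq \lambda_i u_i + \sum_{j \neq i} a_{ij} t_j. \label{eq:u}
\end{align}
Set $Q := \sum_j \lambda_j (t_j + u_j)$. Summing \eqref{eq:t} over $i$, we find
\[
    \sum_i t_i \leq \varepsilon + Q.
\]
Adding \eqref{eq:t} and \eqref{eq:u} for a fixed $i$ and using $a_{ij} \leq \lambda_j$, we find
\[
    t_i + u_i \leq r_i + Q.
\]
Multiply the last inequality by $\lambda_i$ and sum over $i$. By \eqref{eq:products}, the result is $Q \leq \frac{\varepsilon^2}{2} + \varepsilon Q$. Lemma~\ref{lem:homothets} now shows
\[
    d_{BM}(K,\simplex{n})
    \leq 1 + \sum_i t_i
    \leq 1 + \varepsilon + Q
    \leq 1 + \varepsilon + \frac{\varepsilon^2}{2(1-\varepsilon)}. \qedhere
\]
\end{proof}

\begin{remark}
Before \eqref{eq:products} is applied, the bound reads $1 + \varepsilon + \frac{1}{1-\varepsilon} \sum_i \lambda_i r_i$. The trivial estimate $\sum_i \lambda_i r_i \leq \varepsilon^2$ turns this into the bound $\frac{1}{1-\varepsilon}$ of \cite{BY}. Thus, \eqref{eq:products} accounts for the whole difference between the estimates in \cite{BY} and \cite{BGG}.
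\end{remark}

\section{Tightness of Theorem\texorpdfstring{~\ref{thm:main}}{ 1.1}}\label{sec:tightness}

We need a lower bound on the distance to the simplex that does not require locating an optimal simplex. The following lemma provides one. It is in the spirit of trace duality for normed spaces (see \cite{TJ}). Maps with negative trace also serve as witnesses for the incompatibility of measurements in the work of Jen\v{c}ov\'a \cite{Jencova}.

\begin{lemma}\label{lem:trace}
Let $K \in \CK^n$, and let $F$ be an affine map of $\R^n$ with linear part $L$ such that $F(K) \subset K$. Then
\[
    d_{BM}(K,\simplex{n}) \geq - \tr L.
\]
\end{lemma}
\begin{proof}
Suppose that $T \subset K \subset z + \rho T$ for an $n$-simplex $T$ with vertices $v^i$ and barycentric coordinates $b_i$. By Lemma~\ref{lem:homothets}, there are $t_i$ with $\sum_i t_i = \rho - 1$ and $b_i \geq -t_i$ on $K$. Move the origin to $v^{n+1}$, which does not change $L$. Then $b_1,\dots,b_n$ are the linear coordinates with respect to the basis $v^1,\dots,v^n$, and $F(x) = Lx + F(0)$. Since $F(v^i) \in K$ for all $i$,
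\[
    1 - \rho
    \leq \sum_{i \in [n+1]} b_i(F(v^i))
    = \sum_{i \in [n]} b_i(L v^i) + \sum_{i \in [n+1]} b_i(F(0))
    = \tr L + 1. \qedhere
\]
\end{proof}

We apply the lemma to a family of truncated simplices that runs from a simplex at $\varepsilon = 0$ to a prism at $\varepsilon = 1$. For $n = 2$, these are the trapezoids used in \cite{BGG}.

\begin{proof}[Proof of the tightness in Theorem~\ref{thm:main}]
Let $n \geq 2$ and $\varepsilon \in [0,1]$. Define the simplex $B := \conv(\{0,e^1,\dots,e^{n-1}\}) \subset \R^{n-1}$ and the body
\[
    K := \big\{ (y,h) \in \R^{n-1} \times [0,1] : y \in (1 - (1-\varepsilon)h) B \big\} \in \CK^n.
\]
Note that
\begin{equation}\label{eq:prisms}
    (\varepsilon B) \times [0,1] \subset K \subset B \times [0,1].
\end{equation}

We first compute the distance. The simplex $T := \conv(\{0,e^1,\dots,e^n\})$ lies in $K$. The coordinates of any $(y,h) \in K$ are non-negative with sum at most $1 + \varepsilon h$, so $K \subset (1+\varepsilon) T$. On the other hand, the affine map
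\[
    F(y,h) := \big( \varepsilon (1-y_1) e^1,\, 1-h \big)
\]
sends the larger prism in \eqref{eq:prisms} into the smaller one, and hence $K$ into itself. Its linear part has trace $-\varepsilon-1$. With Lemma~\ref{lem:trace}, we conclude $d_{BM}(K,\simplex{n}) = 1+\varepsilon$.

For the asymmetry, we use $s(B) = n-1$ and the fact that the section of $\rho K$ at height $h \in [0,\rho]$ is $(\rho - (1-\varepsilon)h) B$. If a translate of $-K$ lies in $\rho K$, then its top facet is a translate of $-B$ at some height $h \geq 1$. Hence,
\[
    n-1 \leq \rho - (1-\varepsilon)h \leq \rho - (1-\varepsilon),
\]
that is, $\rho \geq n - \varepsilon$. Conversely, $(n-\varepsilon)K$ contains the prism $((n-1)B) \times [0,1]$. This prism contains a translate of $-(B \times [0,1])$ and therefore, by \eqref{eq:prisms}, a translate of $-K$. Thus, $s(K) = n-\varepsilon$.
\end{proof}

\end{document}
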